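# Contractible open manifolds and their embeddings in compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contractible open manifold need not embed in any compact manifold of its own dimension. We determine exactly which fundamental groups at infinity guarantee an embedding: they are the ones that are semistable up to normal closure. We also show that, in every dimension at least 5, the fundamental group at infinity does not decide whether an embedding exists.

## 1 Introduction

Whitehead's contractible open 3-manifold is a subset of $S^3$. Kister and McMillan [KM] proved that a variant proposed by Bing does not embed in $S^3$, and Haken [Ha] showed that it embeds in no compact 3-manifold. Sternfeld [St] gave examples in all higher dimensions, and Gu [Gu] has since corrected and extended that work. This leaves the problem of saying which contractible open manifolds do embed.

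The high-dimensional arguments of Sternfeld and Gu depend only on the fundamental group at infinity. They produce quotients of it with unboundedly large rank. Here we determine when that invariant guarantees an embedding, and we show that it is not a complete obstruction. All embeddings are topological and of codimension zero.

**Theorem 1.1** (Embedding Characterization Theorem) *For a contractible open $n$-manifold $U$ with $n\ge4$, the following are equivalent.*

1. *$\pi_1(\varepsilon(U))$ is normally semistable.*
2. *$U$ is homeomorphic to the complement of a cell-like subset of $S^n$.*
3. *Every contractible open manifold of dimension $m\ge4$ with the same fundamental group at infinity as $U$ embeds in $\mathbb R^m$.*
4. *Every contractible open manifold of dimension $m\ge4$ with the same fundamental group at infinity as $U$ embeds in a compact $m$-manifold.*

*When $n\equiv3\pmod4$, one may restrict (3) and (4) to $m=n$.*

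Here $\pi_1(\varepsilon(U))$ is the inverse sequence $G_0\leftarrow G_1\leftarrow\cdots$ of fundamental groups of neighborhoods of infinity. It is *normally semistable* if, for each $i$, the normal closure of the image of $G_k$ in $G_i$ is eventually independent of $k$. Omitting the normal closure gives the usual notion of semistability. Precise definitions are in Section 2.

When condition (1) fails, both behaviors can occur.

**Theorem 1.2** *For each $n\ge5$ there are contractible open $n$-manifolds $U$ and $U'$ such that*

1. *$U$ and $U'$ have the same fundamental group at infinity, an inverse sequence of free groups of rank two;*
2. *$U$ embeds in $\mathbb R^n$, and so does every compact subset of $U'$; and*
3. *$U'$ embeds in no compact $n$-manifold.*

No rank argument can detect $U'$, since all of the groups involved have two generators.

The positive half of Theorem 1.1 applies to many manifolds that arise in geometry, including those of Davis [Da].

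**Corollary 1.3** *A contractible open $n$-manifold, $n\ge4$, with semistable fundamental group at infinity embeds in $\mathbb R^n$. This includes all inward tame ones. It also includes the universal cover of a closed aspherical manifold that is locally CAT(0) or has word hyperbolic fundamental group.*

The equivalence of (1) and (2) is assembled from classical results and may be familiar to experts. Normal semistability is the analogue for ends of McMillan's *near 1-movability* [Mc]. Its role in the local connectivity of one-point compactifications is due to Dydak [Dy]. The resolution theorems of Bryant–Lacher [BL] and Quinn then finish the argument.

The new results are the implication (4)⇒(1) and Theorem 1.2. For these we alter $U$ along a sequence of loops tending to infinity, changing neither its homology nor its fundamental group at infinity. This is the infection construction from knot concordance [COT]. In general the relevant groups need not have useful finite quotients, so we measure the change with the von Neumann $\rho$-invariant. The idea of using infection to exceed the Cheeger–Gromov bound on that invariant is due to Cochran and Teichner [CT]. The use of acyclic groups in this setting comes from Chang and Weinberger [CW].

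**Remark 1** We do not give an embedding criterion for an individual manifold that fails (1). By Theorem 1.2, such a criterion must involve more than the fundamental group at infinity. We also do not know whether the last sentence of Theorem 1.1 holds for every $n$. Theorem 3.6 proves it for all $n\ge5$ when the failure of (1) is visible in finite quotients.

## 2 Definitions and terminology

We first treat the algebraic condition and then the ends to which it is applied.

### 2.1 Inverse sequences and normal closures

Let $G_0\leftarrow G_1\leftarrow\cdots$ be an inverse sequence of groups. For $k\ge i$, write $G_{i,k}$ for the normal closure in $G_i$ of the image of $G_k$. These subgroups decrease as $k$ grows. The sequence is *normally semistable* if each chain
$$G_{i,i}\supseteq G_{i,i+1}\supseteq G_{i,i+2}\supseteq\cdots$$
is eventually constant.

We say that normal semistability *fails in finite quotients* if there is an $i$ with the following property. For every $k\ge i$, some finite quotient of $G_i$ kills the image of $G_l$ for large $l$ but does not kill the image of $G_k$.

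Two sequences are *pro-isomorphic* if they have subsequences that can be interleaved to form a single inverse sequence. A sequence is *semistable* if it is pro-isomorphic to a sequence of surjections.

**Lemma 2.1** *Normal semistability is invariant under pro-isomorphism. In particular, semistable sequences are normally semistable.*

**Proof** For $h\le i\le k$, the group $G_{h,k}$ is the normal closure of the image of $G_{i,k}$. So if the chain in $G_i$ is eventually constant, the same holds in $G_h$. It follows that a sequence is normally semistable if and only if any given subsequence is. Apply this to the interleaved sequence. The last assertion holds because $G_{i,k}=G_i$ for a sequence of surjections. ∎

### 2.2 Ends of contractible manifolds

Let $U$ be a contractible open $n$-manifold with $n\ge4$. It has one end, and it admits a smooth structure ([KS] for $n\ge5$, [FQ, Section 8.2] for $n=4$).

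An *exhaustion* of $U$ is a sequence $K_0,K_1,\dots$ of compact connected smooth codimension zero submanifolds with union $U$, such that $K_i\subset\operatorname{int}K_{i+1}$ and each $N_i=U-\operatorname{int}K_i$ is connected. Since $H_1(U)=0$, each $\partial N_i$ is then connected. So is
$$W_{i,k}=N_i\cap K_k\qquad(k>i).$$

Given a base ray, the groups $G_i=\pi_1(N_i)$ form the inverse sequence $\pi_1(\varepsilon(U))$. A change of base ray alters the bonding maps by inner automorphisms, which does not affect the subgroups $G_{i,k}$. By Lemma 2.1, normal semistability is therefore a property of $U$. Two manifolds have *the same fundamental group at infinity* if their sequences are pro-isomorphic for suitable base rays.

**Lemma 2.2** *Suppose that $U$ is an open subset of a closed connected manifold $P$, and put $P_i=P-\operatorname{int}K_i$. For $k>i$, inclusion induces an isomorphism*
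$$G_i/G_{i,k}\;\cong\;\pi_1(P_i)/\langle\langle\pi_1(P_k)\rangle\rangle .$$

**Proof** By van Kampen's theorem, both groups are $\pi_1(W_{i,k})/\langle\langle\pi_1(\partial N_k)\rangle\rangle$. ∎

The next lemma raises the dimension by Artin's spinning construction.

**Lemma 2.3** *There is a contractible open $(n+1)$-manifold with the same fundamental group at infinity as $U$.*

**Proof** Choose a smooth proper ray that starts in $\operatorname{int}K_0$ and crosses each $\partial N_i$ once, transversely. Remove the interior of a thin regular neighborhood of this ray to obtain $U^\circ$, with $\partial U^\circ\approx\mathbb R^{n-1}$. Since $U$ is the union of $U^\circ$ and a half-space, $U^\circ$ is contractible. Hence so is
$$(U^\circ\times S^1)\cup(\partial U^\circ\times D^2).$$

Put $N_i^\circ=N_i\cap U^\circ$ and $A_i=N_i\cap\partial U^\circ\approx S^{n-2}\times[0,\infty)$. The sets
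$$(N_i^\circ\times S^1)\cup(A_i\times D^2)$$
form a cofinal sequence of neighborhoods of infinity in the new manifold. Because $A_i$ is simply connected, the inclusions of $N_i^\circ$ into this set and into $N_i$ both induce isomorphisms on $\pi_1$. This holds for any base ray in $U^\circ$. ∎

**Example 2.4** Let $F$ be free on $a,b$, and define $\theta\colon F\to F$ by
$$\theta(a)=[a,b],\qquad\theta(b)=[a^2,b^2].$$
The two images do not commute, so $\theta$ is injective. For $n\ge4$, choose regular neighborhoods $H_0\supset H_1\supset\cdots$ of wedges of two circles in $S^n$, so that $H_{i+1}\subset\operatorname{int}H_i$ and each inclusion induces $\theta$. Their intersection $C$ is a version of the Case–Chamberlin continuum [CC].

Let $U=S^n-C$ and $N_i=H_i-C$. General position shows that $U$ is simply connected and that $\pi_1(N_i)\cong\pi_1(H_i)$. Since $\theta$ is zero on homology, Alexander duality shows that $U$ is acyclic. Thus $U$ is contractible, and $\pi_1(\varepsilon(U))$ is
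$$F\xleftarrow{\ \theta\ }F\xleftarrow{\ \theta\ }F\xleftarrow{\ \theta\ }\cdots .$$

Normal semistability fails in finite quotients. Indeed, $\theta^k(a)\ne1$ survives in some finite 2-group quotient of $F$. That quotient is solvable, and $\theta^l(F)$ lies in the $l$th derived subgroup of $F$. So the quotient kills $\theta^l(F)$ for large $l$.

## 3 Homology tubes and the Non-embedding Theorem

Let $T=S^1\times D^{n-1}$, with $n\ge5$. A *homology tube* is a compact smooth $n$-manifold $E$ with $\partial E=\partial T$, such that $E$ has the homology of a circle and $\pi_1(\partial E)\to\pi_1(E)$ is an isomorphism. Since $T\simeq S^1$, the identity of the boundary extends to a map $E\to T$. This map induces isomorphisms on $\pi_1$ and on homology.

To *graft* $E$ along an embedded loop in an oriented manifold, identify a tubular neighborhood of the loop with $T$, preserving orientation, and replace it by $E$.

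**Lemma 3.1** *Let $U'$ be obtained from a contractible open manifold $U$ by grafting homology tubes along a locally finite family of disjoint loops that miss every $\partial N_i$. Then $U'$ is contractible and has the same fundamental group at infinity as $U$.*

**Proof** The maps $E\to T$ combine to give a proper map $c\colon U'\to U$. By van Kampen's theorem and the Mayer–Vietoris sequence, $c$ induces isomorphisms on $\pi_1$ and on homology. So does each restriction $c^{-1}(N_i)\to N_i$. Both assertions follow, using any base ray that misses the tubes. ∎

We need two particular tubes. The second is governed by the hermitian matrix
$$\lambda(t)=\begin{pmatrix}2&1\\1&2-t-t^{-1}\end{pmatrix}$$
over $\mathbb Z[\pi_1T]=\mathbb Z[t^{\pm1}]$.

**Lemma 3.2**

(a) *For $n\ge5$ there is a homology tube $E_1$ whose $d$-fold cyclic cover has nonzero $H_2(-;\mathbb F_p)$ whenever the prime $p$ divides $2^d-1$.*

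(b) *Let $n=2q-1$, with $q\ge4$ even. There is a homology tube $E_2$ obtained from $T$ by surgery on two null-homotopic $(q-1)$-spheres, such that the two resulting $q$-spheres in the trace have intersection matrix $\lambda(t)$.*

**Proof** (a) Attach a trivial 2-handle to the top of $T\times[0,1]$, so that the top becomes $T\#(S^2\times S^{n-2})$. Represent the class $(2-t)[S^2]$ by an embedded sphere. Its normal bundle is trivial, because the ambient manifold is spin and $n-2\ge3$. Attach a 3-handle along this sphere. Call the resulting cobordism $V$, and call its top $E_1$.

The $\mathbb Z[t^{\pm1}]$-chain complex of $(V,T)$ is multiplication by $2-t$, from degree 3 to degree 2. Hence $H_*(V,T;\mathbb Z)=0$, and by duality $H_*(V,E_1;\mathbb Z)=0$. Viewed from $E_1$, the handles have indices $n-2$ and $n-1$, both at least 3. So $E_1$ is a homology tube. For the same reason, $H_2(-;\mathbb F_p)$ of its $d$-fold cover maps onto that of the $d$-fold cover of $V$. The latter group is $\mathbb F_p[t]/(t^d-1,\,t-2)$, which is nonzero when $p$ divides $2^d-1$.

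(b) We have $\lambda=\mu+\mu^*$ with $\mu=\begin{pmatrix}1&1\\0&1-t\end{pmatrix}$. Wall's realization construction therefore attaches two $q$-handles to the top of $T\times[0,1]$, along null-homotopic spheres, with intersection matrix $\lambda$. See the proof of [Wa, Theorem 5.8]. This step does not require $\lambda$ to be invertible; compare [CS].

Let $V$ be the trace and $E_2$ its top. The dual handles have index $q\ge4$, so $\pi_1(E_2)\cong\pi_1(V)\cong\mathbb Z$. The groups $H_j(V,E_2)$ vanish for $j\ne q$. The map $H_q(V)\to H_q(V,E_2)$ has matrix $\lambda(1)$, whose determinant is $-1$. Since $V\simeq S^1\vee S^q\vee S^q$, it follows that $E_2$ has the homology of a circle. ∎

For the next three statements, let $n=2q-1$ with $q\ge4$ even. Suppose $V$ is a compact oriented $2q$-manifold with a homomorphism from $\pi_1V$ to a countable group $G$. Write $\operatorname{sign}^{(2)}V$ for the von Neumann signature of the intersection form on $H_q(V;\mathcal NG)$, where $\mathcal NG$ is the group von Neumann algebra. Classes from $\partial V$ lie in the radical of this form. So $|\operatorname{sign}^{(2)}V|$ is at most the von Neumann dimension [Lü] of the cokernel of $H_q(\partial V;\mathcal NG)\to H_q(V;\mathcal NG)$.

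The following theorem is due to Cheeger and Gromov [CG] for smooth manifolds. For topological manifolds, see Chang–Weinberger [CW] and Cha [Ch].

**Theorem 3.3** *To each closed connected oriented topological $n$-manifold $Y$ and each homomorphism $\phi$ from $\pi_1Y$ to a countable group there is associated a real number $\rho(Y,\phi)$, with the following properties.*

(i) *It vanishes when $\phi$ is trivial, and it changes sign with the orientation.*

(ii) *If $\partial V=Y_1\sqcup\dots\sqcup Y_r$ and the $\phi_j$ are restrictions of one homomorphism on $\pi_1V$, then*
$$\sum_j\rho(Y_j,\phi_j)=\operatorname{sign}^{(2)}V-\operatorname{sign}V.$$

(iii) *There is a constant $C_Y$ such that $|\rho(Y,\phi)|\le C_Y$ for every $\phi$, whatever its target.*

We first compute the effect of a graft.

**Lemma 3.4** *Let $Y'$ be obtained from $Y$ by grafting $E_2$ along a loop $\gamma$, and identify $\pi_1Y'$ with $\pi_1Y$. If $\phi(\gamma)\ne1$, then*
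$$\rho(Y',\phi)\ge\rho(Y,\phi)+\tfrac67 .$$

**Proof** Let $V\simeq Y\vee S^q\vee S^q$ be the trace of the two surgeries, and put $g=\phi(\gamma)$. The homology of $Y$ lies in the radical of the intersection form. Hence $\operatorname{sign}V=\operatorname{sign}\lambda(1)=0$, and
$$\operatorname{sign}^{(2)}V=\int_{S^1}\operatorname{sign}\lambda(\omega)\,d\nu(\omega).$$
Here $\nu$ is the spectral measure of $g$ in the regular representation. It is the uniform measure on the $d$th roots of unity if $g$ has finite order $d$, and on $S^1$ otherwise.

The matrix $\lambda(\omega)$ has positive trace and determinant $3-4\operatorname{Re}\omega$. So its signature is never negative, and it equals 2 when $\operatorname{Re}\omega<3/4$. Since $g\ne1$, we have $\int\operatorname{Re}\omega\,d\nu=0$. This forces the set where $\operatorname{Re}\omega<3/4$ to have measure at least $3/7$. Now apply Theorem 3.3(ii). ∎

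The next lemma shows that $\rho$ is nearly insensitive to a part of the manifold on which $\phi$ is trivial.

**Lemma 3.5** *Let $A$, $B$ and $B'$ be compact connected $n$-manifolds with a common connected boundary $S$, oriented so that $A\cup B$ and $A\cup B'$ are oriented. Let $\phi\colon\pi_1A\to G$ be trivial on $\pi_1S$, and extend it trivially over $B$ and $B'$. Then*
$$|\rho(A\cup B,\phi)-\rho(A\cup B',\phi)|\le2\,b_{q-1}(S),$$
*where $b_{q-1}$ denotes the ordinary Betti number.*

**Proof** Form $V$ by gluing $(A\cup B)\times[0,1]$ to $(A\cup B')\times[1,2]$ along $A\times\{1\}$. Up to orientation, the boundary components of $V$ are $A\cup B$, $A\cup B'$ and $B\cup B'$. The homomorphism $\phi$ extends over $V$ and is trivial on the third component. By Theorem 3.3, it suffices to bound each of the two signatures of $V$ in absolute value by $b_{q-1}(S)$.

Now $V$ deformation retracts to $(A\cup B)\cup_SB'$. So there is an exact sequence
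$$H_q(A\cup B)\oplus H_q(B')\longrightarrow H_q(V)\longrightarrow H_{q-1}(S),$$
with coefficients in either $\mathbb C$ or $\mathcal NG$. The classes on the left come from $\partial V$. The module on the right has dimension $b_{q-1}(S)$ in both cases, because $\phi$ is trivial on $S$. ∎

We can now prove the main technical result.

**Theorem 3.6** (The Non-embedding Theorem) *Let $U$ be a contractible open $n$-manifold, $n\ge5$, for which $\pi_1(\varepsilon(U))$ is not normally semistable. Assume that either*

(a) *normal semistability fails in finite quotients, or*

(b) *$n\equiv3\pmod4$.*

*Then grafting homology tubes into $U$ yields a contractible open $n$-manifold $U'$ that has the same fundamental group at infinity and embeds in no compact $n$-manifold.*

**Proof** Discard initial terms of the exhaustion so that the failure occurs in $G_0$. After passing to a subsequence, we may then choose for each $k\ge0$

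- a smoothly embedded loop $\gamma_k\subset\operatorname{int}W_{k,k+1}$, and
- a quotient $Q_k$ of $G_0$, finite in case (a), that kills the image of $G_{k+1}$ but does not kill $\gamma_k$.

Indeed, suppose $N_k$ has been selected. By hypothesis, some quotient of $G_0$ kills the image of $G_l$ for all large $l$ but does not kill a certain loop in $\operatorname{int}N_k$. In case (b), take the quotient $G_0/G_{0,l}$ for an $l$ with $G_{0,l}\ne G_{0,k}$. Then select the next neighborhood of infinity so far out that it misses the loop and its fundamental group is killed.

Let $U'$ be obtained by grafting along $m_k$ parallel copies of $\gamma_k$, for every $k$. We use $E_1$ in case (a) and $E_2$ in case (b), and the numbers $m_k$ are chosen below. By Lemma 3.1, only the non-embedding assertion needs proof.

We use primes for preimages under $c\colon U'\to U$, so that $K_0'=K_0$. The map $c$ gives homomorphisms
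$$\psi_k\colon\pi_1(W'_{0,k+1})\longrightarrow G_0\longrightarrow Q_k,$$
and $\psi_k$ is trivial on $\pi_1(\partial N_{k+1})$.

If $U'$ embeds in a compact $n$-manifold, then it is an open subset of a closed connected oriented one, $P$. To see this, take a component, double it if it has boundary, and lift $U'$ to the orientation cover if necessary. Put $P_i=P-\operatorname{int}K_i'$. Then
$$P_0=W'_{0,k+1}\cup P_{k+1}\qquad\text{for every }k.\tag{$*$}$$
So every $\psi_k$ extends, trivially on $P_{k+1}$, over the single compact manifold $P_0$. We will choose the $m_k$, without reference to $P$, so that this is impossible.

**Case (a).** Let $d_k\ge2$ be the order of $\gamma_k$ in $Q_k$. Let $p_k$ be a prime dividing $2^{d_k}-1$, and set $m_k=k\,d_k$.

Suppose $P$ exists, and let $\widetilde P_0$ be the $Q_k$-cover of $P_0$ determined by $\psi_k$. The tubes grafted along the copies of $\gamma_k$ are covered by $m_k|Q_k|/d_k=k|Q_k|$ disjoint copies of the $d_k$-fold cover of $E_1$. Each copy has boundary $S^1\times S^{n-2}$, whose second homology vanishes. By the Mayer–Vietoris sequence and Lemma 3.2(a),
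$$\dim H_2(\widetilde P_0;\mathbb F_{p_k})\ge k\,|Q_k| .$$

On the other hand, $P_0$ has the homotopy type of a finite complex [KS]. If that complex has $e$ two-cells, the dimension above is at most $e\,|Q_k|$. This is a contradiction for $k>e$.

**Case (b).** Write $n=2q-1$ and $\Sigma=\partial K_0$. In order to apply Theorem 3.3(iii), we need a single filling of $\Sigma$ over which all the $\psi_k$ extend.

Baumslag, Dyer and Heller [BDH] constructed a functor $\mathcal A$ on groups, together with a natural injection $G\to\mathcal A(G)$, such that each $\mathcal A(G)$ is acyclic. It takes countable groups to countable groups; see also [Ch]. By acyclicity, the classifying space $B\mathcal A(\pi_1\Sigma)$ has the oriented bordism groups of a point. Since $\Sigma$ bounds $K_0$, the map $\Sigma\to B\mathcal A(\pi_1\Sigma)$ therefore extends over some compact connected oriented manifold $R$ with $\partial R=\partial K_0$. Fix such an $R$.

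For any compact connected manifold $B$ with boundary $\partial N_{k+1}$, suitably oriented, put
$$Y_k(B)=R\cup W'_{0,k+1}\cup B .$$
Define $\phi_k\colon\pi_1Y_k(B)\to\mathcal A(Q_k)$ as follows:

- on $R$, it is the composite $\pi_1R\to\mathcal A(\pi_1\Sigma)\to\mathcal A(Q_k)$ induced by the restriction of $\psi_k$ to $\Sigma$;
- on $W'_{0,k+1}$, it is $\psi_k$;
- on $B$, it is trivial.

These definitions agree on $\Sigma$ by naturality. They agree on $\partial N_{k+1}$ because $\psi_k$ is trivial there. Note that $\phi_k(\gamma_k)\ne1$.

Let $B_k$ be a copy of $K_{k+1}$ with its orientation reversed, and put $\beta_k=b_{q-1}(\partial N_{k+1})$. The pair $(Y_k(B_k),\phi_k)$ depends only on $m_0,\dots,m_k$. By Lemma 3.4, increasing $m_k$ by one raises its $\rho$-invariant by at least $6/7$. So we may choose $m_0,m_1,\dots$ in turn such that
$$\rho(Y_k(B_k),\phi_k)\ge k+2\beta_k .$$

Suppose $P$ exists, and orient it compatibly with $U'$. By Lemma 3.5,
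$$\rho(Y_k(P_{k+1}),\phi_k)\ge k\qquad\text{for every }k.$$
But $(*)$ shows that $Y_k(P_{k+1})=R\cup P_0$, which is the same closed manifold for all $k$. This contradicts Theorem 3.3(iii). ∎

## 4 Proofs of Theorems 1.1 and 1.2

It remains to construct embeddings. The next proposition is a special case of Dydak's criterion [Dy]. We include the argument.

**Proposition 4.1** *Let $U$ be a contractible open $n$-manifold, $n\ge4$, with normally semistable $\pi_1(\varepsilon(U))$. Then the one-point compactification $\widehat U=U\cup\{\infty\}$ is an ANR homology $n$-manifold, and it is homotopy equivalent to $S^n$.*

**Proof** After passing to a subsequence, we may assume that $G_{i,i+1}=G_{i,k}$ for all $k>i$, and that $K_i$ contracts in $K_{i+1}$. The sets $\widehat N_i=N_i\cup\{\infty\}$ are path connected and form a neighborhood basis at $\infty$.

**Claim 1** *Every loop in $N_{i+1}$ contracts in $\widehat N_i$.*

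Such a loop lies in $G_{i,i+2}$. So it extends to a map into $N_i$ of a disk with finitely many holes, with the boundaries of the holes sent into $N_{i+2}$. Repeat this in each hole with $i+1$ in place of $i$, and continue.

After $s$ steps, the unfilled part $D_s$ is a finite union of disks. We have $D_{s+1}\subset\operatorname{int}D_s$, and all later values on $D_s$ lie in $N_{i+s}$. Sending $\bigcap D_s$ to $\infty$ therefore gives a continuous map of the whole disk.

**Claim 2** *Every loop in $\widehat N_{i+1}$ contracts in $\widehat N_i$.*

First consider a proper map $\ell\colon\mathbb R\to N_j$, completed to a loop at $\infty$. Choose $0=t_0<t_1<\cdots$, tending to infinity, such that $\ell(t)\in N_{j+s}$ whenever $|t|\ge t_s$. Join $\ell(-t_s)$ to $\ell(t_s)$ by a path in $N_{j+s}$, taking the constant path when $s=0$. These paths divide the disk to be filled into a sequence of subdisks, the $s$th of which has its boundary in $N_{j+s}$. By Claim 1, that subdisk can be filled in $\widehat N_{j+s-1}$. The fillings converge to $\infty$, so the loop contracts in $\widehat N_{j-1}$.

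Now let $f\colon S^1\to\widehat N_{i+1}$ be any loop through $\infty$. We may assume that $f^{-1}(\infty)$ contains an arc. Send the convex hull of $f^{-1}(\infty)$ in $D^2$ to $\infty$. Each remaining segment of $D^2$ is bounded by a chord and by an open arc on which $f$ is a proper line. Fill the segment as in the previous paragraph, using the largest $j$ for which $N_j$ contains that line. By uniform continuity, only finitely many of the lines leave any given $N_j$. Hence the resulting map $D^2\to\widehat N_i$ is continuous.

**Claim 3** *For $k>i$, the map $H_s(N_{i+1},N_{k+1})\to H_s(N_i,N_k)$ is zero in every degree $s$.*

Duality gives natural isomorphisms $\widetilde H_s(N_j)\cong H^{n-s-1}(K_j)$. So $\widetilde H_s(N_{j+1})\to\widetilde H_s(N_j)$ is an isomorphism for $s=n-1$ and is zero otherwise.

Let $x\in H_s(N_{i+1},N_{k+1})$. If $s\ne n$, its boundary dies in $N_k$. If $s=n$, its boundary is already zero. In either case, the image of $x$ in $H_s(N_{i+1},N_k)$ comes from a class $y\in\widetilde H_s(N_{i+1})$. If $s\ne n-1$, then $y$ dies in $N_i$. If $s=n-1$, then $y$ comes from $N_k$. This proves the claim.

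The reduced Čech homology of $\widehat N_i$ is $\varprojlim_kH_*(N_i,N_k)$. So Claim 3 shows that $\widehat U$ is homologically locally connected in all degrees. Claim 2 shows that it is $LC^1$. By Hurewicz's local theorem [Hu], a compact metric space with these two properties is $LC^s$ for every $s$. Since $\widehat U$ is finite dimensional, it is an ANR.

The reduced cohomology of $\widehat U$ is $H_c^*(U)$, so $\widehat U$ has the homology of $S^n$. As $U$ is contractible, $H_*(\widehat U,U)\cong\widetilde H_*(\widehat U)$. Thus $\widehat U$ is a homology $n$-manifold. Finally, Claim 2 and van Kampen's theorem show that $\widehat U$ is simply connected. It is therefore homotopy equivalent to $S^n$. ∎

We use two further results, both valid for $n\ge4$.

- *Resolution.* A connected finite-dimensional ANR homology $n$-manifold that contains a nonempty open manifold is the image of an $n$-manifold under a proper cell-like map (Quinn [Q1, Q2, Q3]). For isolated singularities and $n\ge5$, this is due to Bryant and Lacher [BL].
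- *Approximation.* A proper cell-like map between $n$-manifolds without boundary is a limit of homeomorphisms (Siebenmann [Si] for $n\ge5$, Quinn [Q1] for $n=4$).

**Proof of Theorem 1.1** (1)⇒(2). By Proposition 4.1 and the resolution theorem, there are a closed $n$-manifold $M$ and a cell-like map $f\colon M\to\widehat U$. Cell-like maps between compact ANRs are homotopy equivalences [La]. So $M\approx S^n$, by the topological Poincaré conjecture in dimensions at least 4. The restriction $f^{-1}(U)\to U$ is a proper cell-like map of manifolds. By the approximation theorem, $U$ is homeomorphic to $S^n-f^{-1}(\infty)$, and $f^{-1}(\infty)$ is cell-like.

(2)⇒(1). Let $U=S^n-C$ with $C$ cell-like. The sets $P_i=S^n-\operatorname{int}K_i$ form a neighborhood basis for $C$. So for each $i$ and all large $k$, the inclusion $P_k\to P_i$ is null-homotopic. For such $k$, Lemma 2.2 identifies $G_{i,k}$ with the kernel of $G_i\to\pi_1(P_i)$, which does not depend on $k$.

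(1)⇒(3). By Lemma 2.1, each manifold in (3) satisfies (1). It therefore satisfies (2), so it is a proper open subset of $S^m$ and embeds in $\mathbb R^m$.

(3)⇒(4) is immediate.

(4)⇒(1). Suppose that (1) fails. Apply Lemma 2.3 at most three times to reach a dimension $m\equiv3\pmod4$, taking $m=n$ if $n\equiv3\pmod4$. Theorem 3.6(b) then gives a contractible open $m$-manifold that has the same fundamental group at infinity as $U$ and embeds in no compact $m$-manifold. This also proves the last sentence of the theorem. ∎

**Proof of Theorem 1.2** Let $U\subset S^n$ be the manifold of Example 2.4, and let $U'$ be given by Theorem 3.6(a). Only the assertion about compact subsets remains to be checked. Each $K_i'$ involves finitely many grafts. Performing those grafts on $S^n$ gives a simply connected homology sphere, which is homeomorphic to $S^n$. It contains $K_i'$ as a proper subset, so $K_i'$ embeds in $\mathbb R^n$. ∎

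**Proof of Corollary 1.3** The first assertion follows from Lemma 2.1 and Theorem 1.1. Inward tame open manifolds have semistable fundamental group at infinity, by Guilbault and Tinsley [GT, Theorem 1.2]. Proper CAT(0) manifolds are inward tame, because geodesic contraction pulls the complement of an open ball into its bounding sphere. Word hyperbolic groups are semistable at infinity, by work of Bestvina–Mess, Bowditch and Swarup; see [Mi]. ∎

**Remark 2** It is an open problem whether every finitely presented group is semistable at infinity [Mi]. By Corollary 1.3, a closed aspherical manifold of dimension $n\ge4$ whose universal cover does not embed in $\mathbb R^n$ would provide a counterexample.
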